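\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newenvironment{proofof}[1]{\vspace{1ex}\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\renewcommand{\labelenumi}{{\bf(\roman{enumi})}}

\newcommand{\Pee}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Haa}{\mathbb H}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}

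\begin{document}

\title{Non-vanishing uniqueness thresholds for Voronoi percolation\\ on higher rank lattices and mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uniqueness threshold $p_u(\lambda)$ of Voronoi percolation is known to tend to zero with the intensity $\lambda$ on higher rank symmetric spaces and on the product of a regular tree with itself. On hyperbolic space it stays bounded away from zero, by a recent theorem of Irlbeck and M\"uller.

We show that none of higher rank, property (T) and fixed price one forces the threshold to vanish. Every infinite, finitely generated subgroup of $GL_d(\overline{\mathbb Q})$ without an infinite solvable normal subgroup has a Cayley graph on which $\inf_\lambda p_u(\lambda)>0$. This covers $SL_3(\mathbb Z)$, irreducible higher rank lattices and $F_2\times F_2$. In particular, vanishing can fail for Kazhdan groups and it depends on the generating set, which addresses questions of Greb\'ik and Recke and of D'Achille et al. Moreover, every higher rank symmetric space carries a periodic Riemannian metric for which the threshold does not vanish.

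For mapping class groups, and all other acylindrically hyperbolic groups with rapid decay, we prove non-vanishing on {\em every} Cayley graph and for {\em every} periodic metric. Hyperbolic space is a special case.
\end{abstract}

\section{Introduction and statement of results.}

This paper is about Voronoi percolation at small intensities, on Cayley graphs and on universal covers of closed Riemannian manifolds. Both are examples of a {\em periodic space} for an infinite group $\Gamma$. By this we mean a proper geodesic metric space $X$ with a non-zero Radon measure $\mu$, on which $\Gamma$ acts properly and cocompactly by measure preserving isometries. On a Cayley graph the edges have length one and $\mu$ counts vertices. On a manifold $\mu$ is the volume.

Let $\Zcal$ be a Poisson process of intensity $\lambda\mu$. Its points are the {\em nuclei}, and the {\em cell} of a nucleus $z$ is
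$$ \{x\in X : \dist(x,z)=\dist(x,\Zcal)\}. $$
Each nucleus is independently black with probability $p$ and white otherwise. A {\em cluster} is a path component of the union of the cells of the black nuclei. On Cayley graphs one usually takes the {\em Bernoulli-Voronoi} variant. There each vertex is a nucleus with probability $\lambda$, each vertex receives the colour of a nearest nucleus (ties being broken by i.i.d.~labels on the nuclei), and the clusters are the components of the black subgraph. All our results hold for both variants. The {\em uniqueness threshold} is
$$ p_u(\lambda):=\inf\{p : \Pee_{p,\lambda}(\text{exactly one cluster is unbounded})>0\}. $$

Greb\'ik and Recke~\cite{GR} discovered that $p_u(\lambda)\to0$ as $\lambda\searrow0$ on the symmetric spaces of higher rank Lie groups with property (T). D'Achille et al.~\cite{DGKRW} proved the same for products of symmetric spaces of non-compact type, and for the product of a regular tree of degree at least three with itself. On the other hand, Irlbeck and M\"uller~\cite{IM} showed that $\inf_\lambda p_u(\lambda)>0$ on $\Haa^d$ for $d\ge3$. For $d=2$ this goes back to Benjamini and Schramm~\cite{BS}.

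Much of the interest in the phenomenon comes from group theory. If the threshold vanishes on a Cayley graph of $\Gamma$, then $\Gamma$ has fixed price one~\cite{GR}. So one would like to know which properties of a group are responsible. The results above point to rank. Greb\'ik and Recke~\cite[Section 10]{GR} asked whether the threshold also vanishes on Cayley graphs, in particular for groups with property (T). D'Achille et al.~\cite[Question 33]{DGKRW} asked to what extent the answer depends on the generating set.

Our main result says that a group of any rank can have a non-vanishing threshold.

\begin{theorem}\label{thm:linear}
Let $\Gamma$ be an infinite, finitely generated subgroup of $GL_d(\overline{\mathbb Q})$ whose solvable normal subgroups are all finite.
\begin{enumerate}
\item Every finite subset of $\Gamma$ is contained in a finite generating set whose Cayley graph satisfies $\inf_{0<\lambda\le1}p_u(\lambda)>0$.
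\item Every closed smooth manifold of dimension at least three with fundamental group $\Gamma$ has a Riemannian metric for which the universal cover satisfies $\inf_{0<\lambda\le1}p_u(\lambda)>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:examples}
The following hold.
\begin{enumerate}
\item For $d\ge3$ the Kazhdan group $SL_d(\mathbb Z)$ has a Cayley graph with $\inf_{0<\lambda\le1}p_u(\lambda)>0$. So does every irreducible lattice in a connected, centre-free semisimple Lie group of real rank at least two without compact factors.
\item The group $F_2\times F_2$ has one Cayley graph with $\lim_{\lambda\searrow0}p_u(\lambda)=0$ and another with $\inf_{0<\lambda\le1}p_u(\lambda)>0$.
\item Every higher rank symmetric space of non-compact type has a Riemannian metric, invariant under a cocompact lattice, for which $\inf_{0<\lambda\le1}p_u(\lambda)>0$.
\end{enumerate}
\end{corollary}

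Indeed, the lattices in (i) satisfy the hypotheses of Theorem~\ref{thm:linear} by the arithmeticity and Borel density theorems~\cite{Margulis}. The first graph in (ii) is the product of two $4$-regular trees~\cite[Theorem 1]{DGKRW}. For (iii) we use a torsion-free cocompact arithmetic lattice~\cite{Borel}. Note that the metric in (iii) is bi-Lipschitz equivalent to the symmetric one, for which the threshold does vanish.

For another large class of groups the choice of metric makes no difference. The two properties in the next statement are recalled in Section~\ref{sec:acyl}.

\begin{theorem}\label{thm:acyl}
Let $\Gamma$ be a finitely generated, acylindrically hyperbolic group with rapid decay. Then $\inf_{0<\lambda\le1}p_u(\lambda)>0$ on every periodic space for $\Gamma$, and in particular on every Cayley graph of $\Gamma$.
\end{theorem}

This applies to non-elementary hyperbolic groups~\cite{Harpe}. Taking a cocompact lattice of $\Haa^d$ we recover the theorem of Irlbeck and M\"uller for $\lambda\le1$, which is its hard part. It also applies to the mapping class groups of closed orientable surfaces of genus at least two~\cite{BM,Bowditch}, and to right-angled Artin groups that are neither cyclic nor direct products~\cite{CR,Osin}. These mapping class groups have fixed price one (see for instance~\cite{Slutsky}), and yet the threshold vanishes on none of their Cayley graphs.

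We do not obtain a converse to Theorem~\ref{thm:linear}. It remains open whether the threshold vanishes on all Cayley graphs of a non-amenable linear group that does have an infinite solvable normal subgroup.

\vspace{1ex}

{\bf Related work.} The low intensity limit of the tessellation was constructed for $\Haa^d$ in~\cite{DCELU}. Fr\c{a}czyk, Mellick and Wilkens~\cite{FMW} used its higher rank counterpart to prove fixed price one. The shape of the limiting cells is known to be sensitive to the metric; see~\cite[Section 1.2]{DGKRW}, and~\cite{DRW} for Finsler metrics. Lubotzky and Yao~\cite{LY} recently exhibited another strong dependence on generating sets in linear groups, namely that of Kazhdan constants.

Our proofs borrow several ideas. Bounding $p_u$ from below by counting cycles is an idea of Schramm for Bernoulli percolation; see~\cite[Chapter 7]{LP}. Removing shortcuts before taking a union bound is central to~\cite{GLM,IM}. Proximal elements in general position go back to Tits~\cite{Tits} and to Abels, Margulis and Soifer~\cite{AMS}. Large families in which only a few members can cause cancellation appear in work of Gou\"ezel~\cite{Gouezel} and Ozawa~\cite{Ozawa}. Lemma~\ref{lem:slow} below is a relative of the divergence estimates of Mathieu and Sisto~\cite{MS}. Lemma~\ref{lem:gap} is a growth gap of the kind established for all generating sets by Ding and Yang~\cite{DY}; we prove the version we need.

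\subsection{The layout of the paper.}

Section~\ref{sec:prelim} collects notation and standard facts. In Sections~\ref{sec:setup}--\ref{sec:critproof} we state and prove a purely geometric criterion for non-vanishing. We verify it for Theorem~\ref{thm:linear} in Sections~\ref{sec:generators}--\ref{sec:wrap1}, and for Theorem~\ref{thm:acyl} in Sections~\ref{sec:tree} and~\ref{sec:wrap2}. Three routine arguments are deferred to the Appendix.

\subsection{Informal sketch of the proofs.}

Suppose balls of radius $r$ have volume about $e^{hr}$. A black nucleus that is closer to a given point than usual, by an amount $\ell$, has probability about $pe^{-h\ell}$. It lets a black path advance by $2\ell$, first towards the nucleus and then away from it. So a route of length $n$ with $m$ geodesic pieces costs about $p^{m/2}e^{-hn/2}$, whatever the value of $\lambda$. Uniqueness forces long loops, and removing shortcuts turns them into polygons whose sides stay apart. We call such polygons {\em fat}. The threshold should therefore not vanish if the number of fat polygons grows at an exponential rate below $h/2$. Polygons that run along a geodesic and back have rate exactly $h/2$, so fatness is essential. In a product of two trees the long thin rectangles are fat and attain the rate $h/2$.

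The heuristic ignores regions that are unusually far from all white nuclei. To control these we need a union of $k$ large balls to have volume comparable to $k$ times that of one ball. We derive this from the same bound on fat polygons.

For Theorem~\ref{thm:linear} we add $q$ strongly contracting generators in general position, which makes $e^h$ of order $q$. In a word representing the identity, most letters are then determined up to boundedly many choices by other letters. The number of such words can only come close to $q^{n/2}$ through words that retrace their own steps, and fat polygons do not do that.

For Theorem~\ref{thm:acyl} we map the group to a tree. A closed walk in a tree traverses every edge in both directions, and acylindricity forbids two sides that are far apart from sharing a long stretch. So the sides of a fat polygon move slowly in the tree. Slow geodesics are exponentially rare, and rapid decay turns this into a bound on the number of polygons.

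\section{Notation and preliminaries.\label{sec:prelim}}

The letter $C$ denotes positive constants that may change from line to line. They never depend on $\lambda$ or $p$. The identity of $\Gamma$ is $1$, and balls are closed. For a finite multiset $A$ of elements of $\Gamma$, we let $\Theta_A$ be the sum of the left translations by the elements of $A$, acting on $\ell^2(\Gamma)$.

\subsection{Periodic spaces.}

Fix $o\in X$, put $Y:=\Gamma o$, and take $D\ge1$ such that the balls $B(y,D)$, $y\in Y$, cover $X$. For each $x\in X$ choose $g_x\in\Gamma$ such that $\bar x:=g_xo$ is within distance $D$ of $x$, with $\bar x=x$ if $x\in Y$. We write
$$ |g|:=\dist(o,go),\qquad \Gamma_r:=\{g:|g|\le r\},\qquad v(r):=|Y\cap B(o,r)|. $$
So $|\Gamma_r|$ is a constant multiple of $v(r)$. Splitting a geodesic in two and moving the splitting point to $Y$ gives $v(r+s)\le v(r+D)v(s+D)$ and $v(r+D)\le v(r)v(3D)$. Hence
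\begin{equation}\label{eq:submult}
v(r+s)\le Cv(r)v(s)\qquad(r,s\ge0).
\end{equation}
It follows that $h_*:=\lim_{r\to\infty}\frac1r\ln v(r)$ exists, that $v(r)\ge e^{h_*r}/C$, and that $|Y\cap B(x,r)|$ and $\mu(B(x,r))$ are at most $Cv(r)$. The balls $B(y,D)$ have positive measure and bounded overlap, so
\begin{equation}\label{eq:net}
\mu\Big(\bigcup_{y\in A}B(y,D)\Big)\ge |A|/C\qquad(A\subseteq Y\text{ finite}).
\end{equation}

\subsection{The nuclei.}

From now on $0<\lambda\le1$ and $p\le1/2$. In the Poisson model, $\Zcal_b$ and $\Zcal_w$ denote the black and the white nuclei. In the Bernoulli model we let $\Zcal_b,\Zcal_w$ be independent Bernoulli sets of densities $\lambda p$ and $\lambda(1-p)/(1-\lambda p)$, and take $\Zcal_b$ as the black and $\Zcal_w\setminus\Zcal_b$ as the white nuclei. In both cases $\Zcal_b$ and $\Zcal_w$ are independent, and for Borel sets $V,V_1,\dots,V_k$ we have
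\begin{equation}\label{eq:black}
\Pee(\text{there are distinct }z_1,\dots,z_k\text{ with }z_i\in\Zcal_b\cap V_i)\le\prod_{i=1}^k\lambda p\,\mu(V_i),
\end{equation}
\begin{equation}\label{eq:white}
\Pee(\Zcal_w\cap V=\emptyset)\le e^{-\lambda\mu(V)/2}.
\end{equation}
Put $r(x):=\dist(x,\Zcal_w)$. If $x$ is in the cell of $z$ then $\dist(x,z)\le r(x)$. Since $r$ is $1$-Lipschitz,
\begin{equation}\label{eq:star}
\dist(u,z)\le r(u)\quad\text{for all $u$ on any geodesic between $x$ and $z$.}
\end{equation}
Both models are mixing: $\Pee(gE\cap W)\to\Pee(E)\Pee(W)$ as $|g|\to\infty$, for all events $E,W$. (Approximate $E$ and $W$ by events that depend on bounded regions.) In particular, invariant events have probability zero or one.

\subsection{Acylindrical hyperbolicity and rapid decay.\label{sec:acyl}}

The group $\Gamma$ has {\em rapid decay} if there is a polynomial $Q$ such that convolution by any function $f$ supported on $\Gamma_r$ has norm at most $Q(r)\|f\|_2$ on $\ell^2(\Gamma)$. This does not depend on the periodic space, since $|\cdot|$ is comparable to word length. We only use the consequence
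\begin{equation}\label{eq:RD}
\|\Theta_A\|\le Q(r)\,|A|^{1/2}\qquad(A\subseteq\Gamma_r).
\end{equation}

An isometric action is {\em acylindrical} if for every $s$ there are $R,N$ such that, for any two points at distance at least $R$, at most $N$ group elements move both points by at most $s$. A group is {\em acylindrically hyperbolic} if it has a non-elementary acylindrical action on a Gromov hyperbolic space~\cite{Osin}. Such a group contains $F_2$, so $h_*>0$.

By Balasubramanya~\cite{Bal}, the hyperbolic space can be taken to be a Cayley graph $\Hcal$ of $\Gamma$, for a possibly infinite generating set, that is quasi-isometric to a tree. By Kerr~\cite{Kerr}, every geodesic space quasi-isometric to a tree is $(1,c)$-quasi-isometric to a simplicial tree for some $c$. So there is a map $\pi$ from $\Gamma$ to the vertices of a tree $\Tcal$ with
\begin{equation}\label{eq:tree}
|\dist_\Tcal(\pi(g),\pi(g'))-\dist_\Hcal(g,g')|\le c\qquad(g,g'\in\Gamma).
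\end{equation}
We write $\langle g,g'\rangle$ for the directed path in $\Tcal$ from $\pi(g)$ to $\pi(g')$. The next lemma is proved in Appendix~\ref{app:acyl}.

\begin{lemma}\label{lem:acyl}
There are positive integers $\ell,N_0,E$ and a set $F\subseteq\Gamma$ of size three such that:
\begin{enumerate}
\item For fixed $w,w'\in\Gamma$, the element $u^{-1}u'$ takes only finitely many values as $(u,u')$ ranges over the pairs for which $\langle u,uw\rangle$ and $\langle u',u'w'\rangle$ have at least $\ell$ edges in common.
\item For $w\in\Gamma$ and a directed path $J$, there are at most $N_0$ elements $u$ for which $J$ consists of the edges number $E+1,\dots,E+\ell$ of $\langle u,uw\rangle$.
\item For all $u,g\in\Gamma$ there is an $f\in F$ such that $\langle u,uf\rangle$ has at least $3E+\ell$ edges, and has at most $E$ edges in common with each of $\langle1,u\rangle$ and $\langle uf,ufg\rangle$.
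\end{enumerate}
\end{lemma}

\subsection{Linear groups.\label{sec:lin}}

Let $\Gamma$ be as in Theorem~\ref{thm:linear}. Let $\mathbf G$ be the identity component of its Zariski closure and put $\Delta:=\Gamma\cap\mathbf G$. This is a normal subgroup of finite index, and all powers $\Delta^k$ are irreducible in the Zariski topology. Fix a finite generating set $\Sigma$ of $\Delta$ and a set $\Ccal\ni1$ of coset representatives. For a representation $\rho$ of $\Delta$ and $c\in\Ccal$ we put $\rho^c(g):=\rho(cgc^{-1})$. Matrices act on row vectors, from the right. The next lemma is proved in Appendix~\ref{app:reps}.

\begin{lemma}\label{lem:reps}
There are a finite normal subgroup $\Phi$ of $\Gamma$ and a finite, non-empty family $\Rcal$ of irreducible representations $\rho:\Delta\to SL(V_\rho)$ over local fields, each of dimension at least two and each the restriction of an algebraic representation of $\mathbf G$, such that:
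\begin{enumerate}
\item There are neighbourhoods $U_\rho$ of the scalar matrices with the following property. If $w\in\Gamma$ and $c\in\Ccal$ satisfy $\rho^c(\gamma w\gamma^{-1}w^{-1})\in U_\rho$ for all $\rho\in\Rcal$ and $\gamma\in\Sigma$, then $w\in\Phi$.
\item There is a sequence $(\alpha_\nu)$ in $\Delta$ such that, for all $\rho$, all $c$ and both signs, suitable scalar multiples of $\rho^c(\alpha_\nu^{\pm1})$ converge to a matrix of rank one.
\end{enumerate}
\end{lemma}

\section{Proofs.}

\subsection{Setup.\label{sec:setup}}

An {\em $M$-fat polygon} is a cyclic sequence of directed geodesic segments $\sigma_1,\dots,\sigma_m$, its {\em sides}, where $\sigma_i$ runs from $a_i$ to $b_i$ and may be a single point, such that
\begin{itemize}
\item $\dist(b_i,a_{i+1})\le M$ for all $i$ modulo $m$, and
\item any two sides of positive length are at distance at least $M$ from each other.
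\end{itemize}
Its {\em length} is $\sum_i|\sigma_i|$, where $|\sigma_i|=\dist(a_i,b_i)$. An {\em outline} of the polygon is a sequence in $Y^{2m}$ obtained from $(a_1,b_1,\dots,a_m,b_m)$ by moving each entry by at most $D$. We let $F_M(n,m)$ be the number of sequences with first entry $o$ that are an outline of some $M$-fat polygon with $m$ sides and length at most $n$.

Both theorems follow from the next criterion.

\begin{proposition}\label{prop:crit}
Let $X$ be a periodic space. Suppose there are $h,\eta,C>0$ and $M\ge3D$ such that
\begin{equation}\label{eq:growth}
v(r-s)\le Ce^{-hs}v(r)\quad\text{and}\quad v(r)\le Ce^{3hr/2}\qquad(r,s\ge0),
\end{equation}
\begin{equation}\label{eq:few}
F_M(n,m)\le C^me^{(h/2-\eta)n}\qquad(n\ge0,\ m\ge1).
\end{equation}
Then $\inf_{0<\lambda\le1}p_u(\lambda)>0$.
\end{proposition}

We assume~\eqref{eq:growth} and~\eqref{eq:few} until the end of Section~\ref{sec:critproof}, with $\eta<h/8$ without loss of generality. By~\eqref{eq:submult} and~\eqref{eq:growth}, for every constant $c_0$ there is a $C$ such that
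\begin{equation}\label{eq:shadow}
|Y\cap B(x,r-s+c_0)|+\mu(B(x,r-s+c_0))\le Ce^{-hs}v(r)\qquad(x\in X,\ r,s\ge0).
\end{equation}

\subsection{Unions of balls.}

\begin{lemma}\label{lem:union}
There is a $c>0$ such that, for all finite $A\subseteq Y$ and all $R\ge0$,
$$ \Big|Y\cap\bigcup_{u\in A}B(u,R)\Big|\ge c\,|A|\,v(R). $$
\end{lemma}

\begin{proof}
Let $L\ge M$ be a large constant. No $C$ in this proof depends on $L$. Passing to a subset of relative size at least $1/v(L)$, we may assume that the points of $A$ are at mutual distance at least $L$.

For $u\in A$ and $z\in Y\cap B(u,R)$ fix a unit speed geodesic $\gamma_{u,z}$ from $u$ to $z$, which stays at $z$ after arriving. We call $u$ its {\em root}. Go through the triples $(u,z,t)$ with $t\in\{0,\dots,\lceil R\rceil\}$ in order of non-decreasing $t$. We {\em accept} the segment $\gamma_{u,z}[0,t]$ if it has distance at least $M$ from all previously accepted segments with other roots. All segments with $t=0$ are accepted. Let $\Bcal_u$ be the union of the accepted segments with root $u$. These sets have mutual distance at least $M$.

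If at least half of the $|A|v(R)$ geodesics are never rejected then we are done, because their endpoints are distinct. So suppose that more than half are rejected at some time. We will reach a contradiction.

A {\em bridge} is a pair $(\{u,u'\},y)$ with $u\ne u'$ in $A$ and $y\in Y$ within distance $2M$ of both $\Bcal_u$ and $\Bcal_{u'}$. Its {\em span} is $l:=\dist(u,y)+\dist(y,u')\ge L$. Suppose that $\gamma_{u,z}$ is first rejected at time $t$. Then $t-1<\dist(u,z)$, and $\gamma_{u,z}[t-1,t]$ comes within distance $M$ of an accepted segment of length at most $t$ with some root $u'\ne u$. Take $y\in Y$ within distance $D$ of $\gamma_{u,z}(t-1)$. Then $(\{u,u'\},y)$ is a bridge of span $l\le2t+4M$, and
$$ \dist(y,z)\le R-t+1+D\le R-l/2+3M. $$
By~\eqref{eq:shadow}, a bridge of span $l$ arises in this way from at most $Ce^{-hl/2}v(R)$ pairs $(u,z)$. Hence $\sum e^{-hl/2}\ge|A|/C_1$ for a constant $C_1$, where the sum is over all bridges.

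Now keep each bridge independently with probability $2C_1e^{-hl/2}$, which is less than one for large $L$. This gives a random multigraph on $A$ with at least $2|A|$ edges in expectation. Deleting one edge from each cycle leaves a forest. So the expected number of cycles is at least $|A|$.

Consider a potential cycle, with distinct vertices $u_1,\dots,u_k$ ($k\ge2$) and bridges $(\{u_i,u_{i+1}\},y_i)$ of total span $\Lambda\ge kL$. Choose geodesics $\beta_i,\beta_i'\subseteq\Bcal_{u_i}$ from $u_i$ to points within distance $2M$ of $y_{i-1}$ and $y_i$, respectively. Walk backwards along $\beta_i$ until the first point $w_i$ that is within distance $M$ of some $w_i'\in\beta_i'$. Jump to $w_i'$ and walk to the end of $\beta_i'$. Then pass to the far end of $\beta_{i+1}$ in four jumps of size at most $M$, using three one-point sides of which the middle one is $y_i$. The result is an $M$-fat polygon with $5k$ sides.

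The outline obtained by applying $x\mapsto\bar x$ determines the cycle. Indeed, it contains the $y_i$, and $\Bcal_{u_i}$ is the only set $\Bcal_u$ within distance $D$ of $\bar w_i$, because $M>2D$. Number the cycle so that $\dist(u_1,w_1)$ is smallest among the $\dist(u_i,w_i)$, and let $t$ be its integer part. As $k\ge2$, the polygon has length at most $\Lambda-4t+5Mk$. We let it start at $w_1'$. By~\eqref{eq:growth} and~\eqref{eq:few}, the number of cycles with given $u_1$, $k$ and $j=\lfloor\Lambda\rfloor$ is at most
$$ \sum_{t\ge0}Ce^{3ht/2}\cdot C^ke^{(h/2-\eta)(j-4t)}\le C^ke^{(h/2-\eta)j}, $$
where we used $\eta<h/8$. Each of them is present with probability at most $(2C_1)^ke^{-hj/2}$. So the expected number of cycles is at most $|A|\sum_{k\ge2}\sum_{j\ge kL-1}C^ke^{-\eta j}$. For large $L$ this is less than $|A|$, a contradiction.
\end{proof}

We use this to control the points that are far from all white nuclei. For $y\in Y$ put
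$$ s(y):=\max\big(1,\lambda v(r(y))\big). $$

\begin{lemma}\label{lem:holes}
Under any law satisfying~\eqref{eq:white}, we have $\Ee\prod_{y\in A}s(y)^4\le C^{|A|}$ for all finite $A\subseteq Y$.
\end{lemma}

\begin{proof}
Fix an integer $j_0\ge1$ with $e^{j_0}>v(D)$. For $j\ge j_0$ let $R_j\ge0$ be the largest integer with $\lambda v(R_j+D)<e^j$. By~\eqref{eq:submult}, $\lambda v(R_j)\ge e^j/C$.

Given integers $j_y\ge0$ for $y\in A$, let $P$ be the probability that $\lfloor\ln s(y)\rfloor=j_y$ for all $y\in A$. Put $A_j:=\{y:j_y\ge j\}$. On this event, for each $j\ge j_0$, the balls $B(y,R_j+D)$ with $y\in A_j$ contain no point of $\Zcal_w$. So Lemma~\ref{lem:union}, \eqref{eq:net} and~\eqref{eq:white} give $P\le\exp[-ce^j|A_j|]$ for a constant $c>0$. Therefore
$$ P\le\prod_{j\ge j_0}P^{2^{-j}}\le\exp\Big[-c\sum_{j\ge j_0}(e/2)^j|A_j|\Big]\le\prod_{y:\,j_y\ge j_0}\exp\big[-c(e/2)^{j_y}\big]. $$
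Multiply by $\prod_ye^{4(j_y+1)}$ and sum over all choices of the $j_y$. The sum factorizes into $|A|$ copies of a convergent series.
\end{proof}

\subsection{Proof of the criterion.\label{sec:critproof}}

\begin{proofof}{Proposition~\ref{prop:crit}}
Let $p\le p_0$, where the constant $p_0\le1/2$ is chosen at the end. Suppose that there is exactly one unbounded cluster with positive probability, and hence almost surely. For $x\in Y$ let $E_x$ be the event that this cluster meets $B(x,D)$. Then $\theta:=\Pee(E_x)$ is positive and does not depend on $x$.

Let $K$ be large, and condition on the event
$$ W:=\{\Zcal_w\cap B(o,D)\ne\emptyset,\ \Zcal_b\cap B(o,2K+D)=\emptyset\}. $$
The sets $\Zcal_b,\Zcal_w$ remain independent, and~\eqref{eq:black} and~\eqref{eq:white} remain true. On $W$, no point $u\in B(o,K)$ has a black nucleus within distance $r(u)$.

For every $x\in Y$ fix a geodesic $[o,x]$. Now pick $x,y$ uniformly from $Y\cap B(o,N)$, independently of each other and of everything else. If $[o,x]$ meets $B(w,M+1)$ then $x\in B(w,N-\dist(o,w)+2M+2)$. So by~\eqref{eq:shadow},
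\begin{equation}\label{eq:ray}
\Pee\big([o,x]\text{ meets }B(w,M+1)\big)\le Ce^{-h\dist(o,w)}\qquad(w\in X),
\end{equation}
and likewise for $y$. Apply the bound for $y$ to the points $w$ of $[o,x]$ at integer distances from $o$. This gives a $t_0$, not depending on $K$ or $N$, such that with probability at least $1-\theta^2/4$ no point of $[o,x]\setminus B(o,t_0)$ is within distance $M$ of $[o,y]$. Let $G$ be the intersection of this event with $E_x\cap E_y$. By Jensen's inequality and mixing,
$$ \Pee(E_x\cap E_y\mid W)\ge\Pee(E_x\mid W)^2\xrightarrow[N\to\infty]{}\theta^2. $$
So for each $K>t_0+2M$ we can fix $N$ such that $\Pee(G\mid W)\ge\theta^2/4$.

\vspace{1ex}
{\em Extracting a fat polygon.} Suppose that $G\cap W$ holds. Let $a$ be the last point of $[o,x]$ within distance $M$ of $[o,y]$, and let $b\in[o,y]$ be within distance $M$ of $a$. Then $a\in B(o,t_0)$. Some cluster meets both $B(x,D)$ and $B(y,D)$. So there are distinct black nuclei $z_1,\dots,z_k$ and geodesics
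$$ \tau_0=[a,x],\quad\tau_1,\ \dots,\ \tau_{2k},\quad\tau_{2k+1}=[y,b], $$
each ending within distance $D$ of the start of the next, such that $\tau_{2j-1}$ runs from a point of the cell of $z_j$ to $z_j$, and $\tau_{2j}$ runs from $z_j$ to a point of its cell. By~\eqref{eq:star}, the segments $\tau_1,\dots,\tau_{2k}$ avoid $B(o,K)$.

Start at $a$, on $\tau_0$. When on $\tau_j$ with $j\le2k$, move forward to the first point that is within distance $M$ of some $\tau_l$ with $l>j$. Then make a jump of size at most $M$ onto the $\tau_l$ with the largest such $l$. For $j=0$ we disregard $l=2k+1$ in this rule. Once on $\tau_{2k+1}$, move forward to $b$. Let $\sigma_1,\dots,\sigma_m$ be the stretches covered between jumps, with $\sigma_i$ running from $a_i$ to $b_i$.

By the rule and the choice of $a$, they form an $M$-fat polygon with $m\ge3$. Its length is at least $|\sigma_1|\ge K-M-t_0$. As we always take the largest $l$, we have $\dist(b_i,b_{i'})>M$ whenever $i+2\le i'\le m-1$. Hence no point occurs more than twice among $\bar b_1,\dots,\bar b_{m-1}$.

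\vspace{1ex}
{\em The probability of an outline.} We bound the conditional probability that the polygon has a given outline $(\bar a_1,\bar b_1,\dots,\bar a_m,\bar b_m)$ and has length in $(n-1,n]$. Put $l_i:=\dist(\bar a_i,\bar b_i)$, so that $\sum_il_i\ge n-1-2Dm$.

First, $[o,x]$ must meet $B(\bar b_1,D)$, and $\dist(o,\bar b_1)\ge l_1-3D$. By~\eqref{eq:ray} this has probability at most $Ce^{-hl_1}$. In the same way $y$ contributes a factor $Ce^{-hl_m}$.

For $1<i<m$, the side $\sigma_i$ lies on a geodesic to or from a black nucleus $z$. If $b_i$ is the end nearer to $z$, then~\eqref{eq:star} gives $\dist(b_i,z)\le r(a_i)-|\sigma_i|$. Otherwise the same holds with $a_i$ and $b_i$ exchanged. Since $\dist(a_i,b_{i-1})\le M$, in either case $z$ lies in
$$ V_i:=B\big(\bar b_i,\,r(\bar b_{i-1})-l_i+3M\big)\cup B\big(\bar a_i,\,r(\bar b_i)-l_i+3M\big). $$
This set depends only on the outline and on $\Zcal_w$. By~\eqref{eq:shadow},
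$$ \lambda\mu(V_i)\le Ce^{-hl_i}s(\bar b_{i-1})s(\bar b_i). $$
Each nucleus accounts for at most two sides, and we keep one with the largest $l_i$. This gives a set $I\subseteq\{2,\dots,m-1\}$ with $|I|\ge(m-2)/2$ and $\sum_{i\in I}l_i\ge\frac12\sum_{1<i<m}l_i$, such that the sets $V_i$, $i\in I$, contain distinct black nuclei.

We sum over $I$, apply~\eqref{eq:black} conditionally on $\Zcal_w$, and then use Lemma~\ref{lem:holes}. The probability of the outline is at most
$$ C^mp^{(m-2)/2}e^{-hn/2}\cdot\Ee\Big(\prod_{i=1}^{m-1}s(\bar b_i)^2\,\Big|\,W\Big)\le C^mp^{(m-2)/2}e^{-hn/2}. $$

Finally we sum over the outlines. There are at most $v(t_0+D)$ choices for $\bar a_1$. So by~\eqref{eq:few},
$$ \theta^2/4\le v(t_0+D)\sum_{m\ge3}C_2^mp^{(m-2)/2}\sum_{n\ge K-M-t_0}e^{-\eta n}, $$
where $C_2\ge1$ does not depend on $\lambda,p,K$ or $N$. With $p_0:=1/(4C_2^2)$ the sum over $m$ converges, so the right hand side tends to zero as $K\to\infty$. This contradiction shows that $p_u(\lambda)\ge p_0$.
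\end{proofof}

\subsection{Generators in general position.\label{sec:generators}}

We turn to Theorem~\ref{thm:linear}, using the notation of Section~\ref{sec:lin}. Let $\Ical$ be a set of large even size $q$. Equip it with an involution $\iota\mapsto\bar\iota$ and with signs $e(\iota)=\pm1$ such that $e(\bar\iota)=-e(\iota)$. The new generators will be
$$ t_\iota:=g_{\bar\iota}^{-1}\,\alpha_\nu^{e(\iota)}\,g_\iota\qquad(\iota\in\Ical), $$
where we first choose the elements $g_\iota\in\Delta$ and then take $\nu$ large. Note that $t_{\bar\iota}=t_\iota^{-1}$.

We suppress the dependence on $\rho$ in what follows. Write the limit of the rescaled matrices $\rho^c(\alpha_\nu^e)$ as $\xi\mapsto\phi^{c,e}(\xi)\,x^{c,e}$, with a linear form $\phi^{c,e}$ and a vector $x^{c,e}$. Then the rescaled matrices $\rho^c(t_\iota)$ converge to $\xi\mapsto\phi^c_\iota(\xi)\,x^c_\iota$, where
$$ x_\iota^c:=x^{c,e(\iota)}\rho^c(g_\iota),\qquad\phi_\iota^c(\xi):=\phi^{c,e(\iota)}\big(\xi\rho^c(g_{\bar\iota})^{-1}\big). $$
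We write $x\parallel x'$ if the vectors $x,x'$ are proportional.

\begin{lemma}\label{lem:general}
There is a $k$, not depending on $q$, and a choice of the $g_\iota$, such that for all $\rho\in\Rcal$, $c,c'\in\Ccal$ and $A\in GL(V_\rho)$:
\begin{enumerate}
\item Any $k$ of the vectors $x_\iota^c$ span $V_\rho$, and any $k$ of the forms $\phi_\iota^c$ span its dual.
\item Fewer than $k$ pairs $\iota\ne\iota'$ satisfy $x_\iota^cA\parallel x_{\iota'}^{c'}$.
\item If $x_\iota^cA\parallel x_\iota^{c'}$ for $k$ indices $\iota$, then $\rho^c(\gamma)A\rho^{c'}(\gamma)^{-1}A^{-1}$ is scalar for all $\gamma\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k_0:=\max_\rho(\dim V_\rho)^2$. Consider a homogeneous linear system in at most $k_0$ unknowns whose coefficients are regular functions of a parameter in $\Delta$ or $\Delta^2$. Call a vector a {\em universal} solution if it is a solution for all values of the parameter. By counting dimensions, some $k_0$ values of the parameter have only universal solutions in common. By semicontinuity of the rank, the same then holds for a non-empty Zariski open set of $k_0$-tuples. We apply this, for all $\rho,c,c'$ and signs $e,e'$, to the four systems
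$$ \psi\big(x^{c,e}\rho^c(g)\big)=0,\qquad\phi^{c,e}\big(\xi\rho^c(g)^{-1}\big)=0, $$
$$ x^{c,e}\rho^c(g)A\wedge x^{c',e'}\rho^{c'}(g')=0,\qquad x^{c,e}\rho^c(g)A\wedge x^{c',e}\rho^{c'}(g)=0, $$
whose unknowns are a form $\psi$, a vector $\xi$, and in the last two cases a matrix $A$. As $\Delta^q$ is irreducible, we can choose the $g_\iota$ so that every $k_0$-tuple of parameters made up of $g_\iota$'s with distinct indices lies in the relevant open set.

The representations are irreducible of dimension at least two, so the first three systems have no non-zero universal solution. Among any $2k_0$ indices, $k_0$ have the same sign. This gives (i) with $2k_0$ in place of $k$. Likewise, no $4k_0$ of the pairs in (ii) are mutually disjoint. By (i), each index occurs in fewer than $4k_0$ of these pairs. So (ii) holds with $k:=32k_0^2$.

In (iii), $A$ is a universal solution of the fourth system for some sign $e$. Compare the parameters $g$ and $g\gamma$. We find that each vector $x^{c,e}\rho^c(g)$ is an eigenvector of $\rho^c(\gamma)A\rho^{c'}(\gamma)^{-1}A^{-1}$. As $\Delta$ is irreducible, these vectors all lie in one eigenspace. They span $V_\rho$, so the matrix is scalar.
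\end{proof}

Fix these $g_\iota$ and a norm on each $V_\rho$, and rescale so that $\|x_\iota^c\|=1$. By Lemma~\ref{lem:general}(i) there is a $0<\delta<1$ such that, for all $\rho$ and $c$, every vector $\xi\ne0$ and every matrix $A\ne0$,
\begin{equation}\label{eq:delta}
\big|\{\iota:|\phi_\iota^c(\xi)|<\delta\|\xi\|\}\big|<k,\qquad\big|\{\iota:\|x_\iota^cA\|<\delta\|A\|\}\big|<k.
\end{equation}
A {\em step} with label $(c,\iota)$ leads from a vector $\xi\ne0$ to $\xi\rho^c(t_\iota)$. Its reverse is a step with label $(c,\bar\iota)$. We call the step {\em rising} if $|\phi_\iota^c(\xi)|\ge\delta\|\xi\|$, and {\em falling} if its reverse is rising.

\begin{lemma}\label{lem:steps}
If $\nu$ is large enough then no step is both rising and falling, and the following holds. For all $\rho,c,c'$ and $A\in SL(V_\rho)$ there are sets $\Ical_1,\Ical_2\subseteq\Ical$ of size at most $3k$ such that, whenever a rising step with label $(c,\iota)$ ends at some $\xi$ and a falling step with label $(c',\iota')$ starts at $\xi A$, we have either
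\begin{itemize}
\item[{\bf a)}] $\iota\in\Ical_1$, or
\item[{\bf b)}] $\iota'\in\Ical_2$, or
\item[{\bf c)}] $\iota'=\bar\iota$ and $\rho^c(\gamma)A\rho^{c'}(\gamma)^{-1}A^{-1}\in U_\rho$ for all $\gamma\in\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<\eps\le\delta/2$ be small. The matrices $\rho^c(t_\iota)$ have determinant one and a rescaled limit of rank one, so their norms tend to infinity. Hence, for large $\nu$, every rising step with label $(c,\iota)$ strictly increases the norm and ends at a multiple of a vector within distance $\eps$ of $x_\iota^c$. In particular it is not falling. In the situation of the lemma, $\xi$ is thus close to the direction of $x_\iota^c$, and $\xi A$ is close to the direction of $x^{c'}_{\bar{\iota'}}$.

Suppose that $\|\xi A\|\le\|\xi\|$ and $\|A\|>4/\delta$. Then $\|x_\iota^cA\|\le2+\eps\|A\|<\delta\|A\|$. By~\eqref{eq:delta} this confines $\iota$ to a set of size less than $k$ that does not depend on $\xi$. Symmetrically, if $\|\xi A\|\ge\|\xi\|$ and $\|A^{-1}\|>4/\delta$, then $\iota'$ is confined to such a set.

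Otherwise $A$ lies in the compact subset of $SL(V_\rho)$ where $\min(\|A\|,\|A^{-1}\|)\le4/\delta$. Then the directions of $x_\iota^cA$ and $x^{c'}_{\bar{\iota'}}$ are at a distance that tends to zero with $\eps$, uniformly in $A$. By compactness and Lemma~\ref{lem:general}(ii), for small $\eps$ and any such $A$, fewer than $k$ pairs with $\iota'\ne\bar\iota$ are this close. By compactness and Lemma~\ref{lem:general}(iii), for small $\eps$, either fewer than $k$ pairs with $\iota'=\bar\iota$ are this close or $A$ satisfies the condition in c).
\end{proof}

\subsection{Counting closed words.}

Fix $\nu$ as in Lemma~\ref{lem:steps}. Let $S_0$ be any finite symmetric generating set of $\Gamma$ that contains $\Phi$, chosen before $q$. We consider words $s_1\dots s_n$ in the alphabet $S_0\sqcup\Ical$, where the letter $\iota$ stands for $t_\iota$. A word is {\em closed} if its product is $1$. Two positions $i<j$ form a {\em retracing pair} if $s_i=\iota$ and $s_j=\bar\iota$ for some $\iota$, and the product $s_{i+1}\cdots s_{j-1}$ lies in $\Phi$.

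\begin{proposition}\label{prop:words}
There are $C_0\ge1$ and $0<\kappa<1$, not depending on $q$, such that:
\begin{enumerate}
\item There are at most $C_0^nq^{n/2}$ closed words of length $n$.
\item There are at most $C_0^nq^{(1-\kappa)n/2+u}$ closed words of length $n$ in which some set of at most $u$ positions meets every retracing pair.
\end{enumerate}
\end{proposition}

\begin{proof}
We sort the closed words into at most $C^n$ classes, with $C$ independent of $q$, and bound the size of each class.

First we record the positions and values of the letters from $S_0$. This determines the representatives $c_j\in\Ccal$ with $s_1\cdots s_j\in\Delta c_j$. For each $\rho\in\Rcal$ fix a vector $\xi_0\ne0$ and put
$$ \xi_j:=\xi_0\,\rho(s_1\cdots s_jc_j^{-1}). $$
Then $\xi_n=\xi_0$. If $s_j=\iota$ then $c_j=c_{j-1}$, and $\xi_{j-1}\to\xi_j$ is a step with label $(c_j,\iota)$. We call position $j$ rising or falling if this step is. All other positions, including those of letters from $S_0$, are {\em neutral}. For every $\rho$ we record the types of all positions, and we let $f_\rho$ be the number of neutral ones.

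\vspace{1ex}
{\em First bound.} Fix $\rho$ and reveal the word from left to right. By~\eqref{eq:delta} there are at most $k$ options at each position that is not rising. Since $\xi_n=\xi_0$, we can also reveal it from right to left, with at most $k$ options at each position that is not falling. Either the rising or the falling positions number at most $(n-f_\rho)/2$. So the class has size at most
\begin{equation}\label{eq:b1}
k^nq^{(n-f_\rho)/2}.
\end{equation}
This already proves (i).

\vspace{1ex}
{\em Second bound.} Fix $\rho$, and first reveal the letters at the neutral positions. Then repeat the following for as long as possible. Take the leftmost pair $i<j$ of unrevealed positions such that $i$ is rising, $j$ is falling, and all letters between them have been revealed. Their product $w$ is known, and $\xi_{j-1}=\xi_iA$ for the known matrix $A=\rho(c_iwc_j^{-1})$. Take the first alternative of Lemma~\ref{lem:steps} that holds. In case a) reveal $s_i$, and in case b) reveal $s_j$; either way there are at most $3k$ options. In case c) reveal both letters, with $q$ options in total, and add $\{i,j\}$ to a matching $\Mcal_\rho$. Note that in case c) we have
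\begin{equation}\label{eq:comm}
\rho^{c_i}(\gamma w\gamma^{-1}w^{-1})=\rho^{c_i}(\gamma)A\rho^{c_j}(\gamma)^{-1}A^{-1}\in U_\rho\qquad(\gamma\in\Sigma).
\end{equation}
When the process stops, all unrevealed falling positions precede all unrevealed rising ones. We reveal the former from left to right and the latter from right to left. As in the first bound, each has at most $k$ options.

We complete the definition of the classes by recording, for every $\rho$, the sequence of alternatives taken. This determines the matchings $\Mcal_\rho$, and the class has size at most
\begin{equation}\label{eq:b2}
(3k)^nq^{f_\rho+|\Mcal_\rho|}.
\end{equation}

\vspace{1ex}
{\em Third bound.} Put $\kappa:=1/(48|\Rcal|)$. If some $\rho$ has $f_\rho\ge\kappa n$, then~\eqref{eq:b1} is good enough for (ii). If not, and some $\rho$ has $|\Mcal_\rho|\le(1/2-2\kappa)n$, then~\eqref{eq:b2} is good enough. In the remaining case each matching misses fewer than $4\kappa n$ positions. So at most $n/12$ positions are missed by some matching.

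Consider the graph on $\{1,\dots,n\}$ formed by the union of the matchings. In each component, one letter determines all the others. At most $n/3$ components have three or more vertices. Any other component either contains a missed position, or is a pair that belongs to every $\Mcal_\rho$. By~\eqref{eq:comm} and Lemma~\ref{lem:reps}(i), such a pair is retracing. So if the class contains a word as in (ii), then there are at most $n/3+n/12+u$ components. The class then has size at most $q^{5n/12+u}$, and $5/12\le(1-\kappa)/2$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:linear}.\label{sec:wrap1}}

Put $\eps:=\kappa/44$ and $h:=\ln(q/C_0^2)$. We take $q$ so large that $h>0$ and
\begin{equation}\label{eq:qlarge}
(q+|S_0|)^{1/(1-\eps)}\le e^{3h/2},\qquad(4C_0)^2q^{1/2-\kappa/4}<e^{h/2}.
\end{equation}
Let $S$ consist of $S_0$ and the $t_\iota$, counted with multiplicity, and let $|\cdot|_S$ be the word length.

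\begin{lemma}\label{lem:near}
The hypotheses of Proposition~\ref{prop:crit} hold in every periodic space for $\Gamma$ in which
\begin{equation}\label{eq:near}
(1-\eps)|g|_S\le|g|\le|g|_S\qquad(g\in\Gamma).
\end{equation}
\end{lemma}

\begin{proof}
By Kesten~\cite{Kesten}, $\|\Theta_S\|$ is the exponential growth rate of the number of closed words. So $\|\Theta_S\|\le C_0\sqrt q$. As $S\Gamma_r\subseteq\Gamma_{r+1}$,
$$ q|\Gamma_r|\le\big(\Theta_S1_{\Gamma_r},1_{\Gamma_{r+1}}\big)\le C_0\sqrt{q\,|\Gamma_r|\,|\Gamma_{r+1}|}. $$
Hence $v(r+1)\ge e^hv(r)$, which gives the first half of~\eqref{eq:growth}. The second half follows from~\eqref{eq:qlarge} and~\eqref{eq:near}.

Choose $U$ so large that $\eps U\ge D+1$ and $(U+2D)/(1-\eps)\le(1+2\eps)U$, and put $M:=10U$. Consider an outline counted by $F_M(n,m)$, and a corresponding polygon. Cut each side into {\em pieces} of length $U$ and a shorter remainder. Replace a piece from $x$ to $x'$ by a shortest word leading from $g_x$ to $g_{x'}$. Join these words by connecting words of total length at most $Cm$, in such a way that the resulting walk in $\Gamma$ starts and ends at $1$ and its image in $Y$ visits the entries of the outline in order. We get a closed word of length $n'\le(1+2\eps)n+Cm$. At most $2^{n'+2m}$ outlines lead to the same word.

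Call a vertex $g$ of the walk {\em central} if it is reached after $t$ letters of the word of some piece, with $4\eps U\le t\le(1-2\eps)U$. Suppose that this piece is preceded by $l$ other pieces on the side $\sigma_i$. Comparing with the two ends of the piece gives
$$ lU+t-D-2\eps U\le\dist(a_i,go)\le lU+t+D, $$
so that $lU+1\le\dist(a_i,go)\le(l+1)U-1$. Also, $go$ is within distance $3U$ of $\sigma_i$. Hence central vertices of different pieces are at distance at least two in $X$. For pieces on different sides this uses fatness.

In a retracing pair $i<j$, the vertex before letter $i$ and the vertex after letter $j$ differ by an element of $\Phi\subseteq S$. So they are at distance at most one, both in the word metric and in $X$. They cannot be central vertices of different pieces. Nor can they belong to the same piece, whose word is a shortest one. So every retracing pair contains a letter with a non-central endpoint. There are at most $u=10\eps n+Cm$ such letters.

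Since $(1-\kappa)(1+2\eps)/2+10\eps\le1/2-\kappa/4$, Proposition~\ref{prop:words}(ii) gives
$$ F_M(n,m)\le C^m\big((4C_0)^2q^{1/2-\kappa/4}\big)^n. $$
Here $C$ may depend on $q$. By~\eqref{eq:qlarge}, this is a bound of the form~\eqref{eq:few}.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:linear}}
The set $S_0$ can be chosen to contain any given finite set, and the Cayley graph of $S$ satisfies~\eqref{eq:near}. So (i) follows from Lemma~\ref{lem:near} and Proposition~\ref{prop:crit}. Part (ii) follows in the same way from a Riemannian metric whose universal cover satisfies~\eqref{eq:near}. We construct one in Appendix~\ref{app:metric}.
\end{proofof}

\subsection{Fat polygons seen from a tree.\label{sec:tree}}

Now let $X$ be a periodic space for an acylindrically hyperbolic group $\Gamma$. We use the notation of Section~\ref{sec:acyl}, and extend $\pi$ to $X$ by $\pi(x):=\pi(g_x)$. As $\Gamma$ is finitely generated,
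$$ \dist_\Tcal(\pi(x),\pi(x'))\le C(\dist(x,x')+1). $$
Given an integer $T\ge1$, cut a directed geodesic $\sigma$ into consecutive {\em blocks} of length $T$, the last of which may be shorter. Let $\var_T(\sigma)$ be the sum of the diameters of the images of the blocks under $\pi$.

\begin{lemma}\label{lem:slow}
For every $\eps>0$ there are $M\ge3D$ and $C'$ such that, for all large $T$, every $M$-fat polygon with $m$ sides and length at most $n$ satisfies
$$ \sum_{i=1}^m\var_T(\sigma_i)\le\eps n+C'm. $$
\end{lemma}

\begin{proof}
Put $U:=\lceil24\ell/\eps\rceil$. By Lemma~\ref{lem:acyl}(i) there is an $M\ge3D$ with the following property. If two geodesics $[x,x']$ and $[y,y']$ have length at most $U$, and $\langle g_x,g_{x'}\rangle$ and $\langle g_y,g_{y'}\rangle$ share $\ell$ edges, then the union of the two geodesics has diameter less than $M$. Let $T\ge U$.

In each block choose a subsegment $I$ whose endpoints realize the diameter of the image of the block. There are at most $n/T+m$ of these. On each side, mark its endpoints, the endpoints of the segments $I$, and the points whose distance from the start is a multiple of $U$. This gives $k\le3n/U+4m$ marks. Join the images of cyclically consecutive marks by paths in $\Tcal$, which we call {\em arcs}. Together the $k$ arcs form a closed walk.

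A closed walk in a tree can be reduced to nothing by repeatedly deleting a step that is followed by its reverse, together with that reverse. This yields a non-crossing perfect matching of the steps, in which partners use the same edge. Partners lie in different arcs. Call two arcs {\em linked} if they contain a pair of partners. The links form an outerplanar graph, so there are at most $2k$ of them.

Discard all pairs of partners belonging to links with fewer than $\ell$ pairs. Also discard all pairs that involve one of the $m$ arcs from $\pi(b_i)$ to $\pi(a_{i+1})$. This removes at most $4\ell k+CMm$ steps. Any remaining pair of partners comes from two subsegments whose union has diameter less than $M$. By fatness, they lie on the same side.

Now consider one of the segments $I$. An edge of $\Tcal$ that separates the images of its endpoints is used an odd number of times by the arcs of $I$. So one of these steps has its partner outside the arcs of $I$. Such a step has either been discarded, or comes from a subsegment within distance $M$ of an endpoint of $I$. There are at most $CM$ steps of the second kind. Summing over $I$,
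$$ \sum_i\var_T(\sigma_i)\le4\ell k+CMm+CM(n/T+m). $$
By the choice of $U$, this is at most $\eps n+C'm$ once $T\ge2CM/\eps$.
\end{proof}

Given $\eps_0$ and $T$, we call a geodesic $\sigma$ {\em slow} if $\var_T(\sigma)\le\eps_0|\sigma|$. For an integer $r\ge0$, let $A_r$ be the set of elements $u^{-1}u'$ such that $uo$ and $u'o$ are within distance $D$ of the start and the end of a slow geodesic $\sigma$ with $\lceil|\sigma|\rceil=r$.

\begin{lemma}\label{lem:gap}
There is an $\eps_0>0$ such that $|A_r|\le Cv(r)e^{-r/T}$ for all $T\ge1/\eps_0$ and all $r$.
\end{lemma}

\begin{proof}
Let $\eps_0\le1/(3D)$. The constants $C$ below do not depend on $\eps_0$ or $T$. Put $k:=\lfloor(r-1)/T\rfloor$, so that $r\le(k+1)T$. We may assume that $k\ge1$.

For each $g=u^{-1}u'\in A_r$ fix $u,u'$ and $\sigma$ as in the definition. In the $j$-th block of $\sigma$, for $1\le j\le k$, choose a point $x_j$ whose distance from the start of the block is a positive multiple of $3D$. Passing from $u$ to $u'$ through $g_{x_1},\dots,g_{x_k}$ gives a factorization $g=g_0g_1\cdots g_k$ with
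$$ \sum_j|g_j|\le r+Ck,\qquad\sum_j\dist_\Hcal(1,g_j)\le2\var_T(\sigma)+Ck\le C\eps_0Tk. $$
Altogether we obtain at least $|A_r|(T/6D)^k$ different tuples $(g_0,\dots,g_k)$.

For such a tuple put $u_0:=1$ and $u_{j+1}:=u_jf_jg_j$, where $f_j\in F$ is provided by Lemma~\ref{lem:acyl}(iii) for $u_j$ and $g_j$. Let $J_j$ consist of the edges number $E+1,\dots,E+\ell$ of $\langle u_j,u_jf_j\rangle$. The path $\langle1,u_{j+1}\rangle$ contains all but at most the last $E$ edges of $\langle1,u_j\rangle$. After these it contains $J_j$, and after $J_j$ it has at least $E$ further edges. By induction, $J_1,\dots,J_k$ occur in this order on $\langle1,u_{k+1}\rangle$. That path has at most $C\eps_0Tk$ edges.

So, given $u_{k+1}$, there are at most $(C\eps_0T)^k$ possibilities for $J_1,\dots,J_k$ and $f_0,\dots,f_k$. By Lemma~\ref{lem:acyl}(ii), there are then at most $N_0^k$ possibilities for $u_1,\dots,u_k$. These data determine the tuple. Since $u_{k+1}\in\Gamma_{r+Ck}$, we get from~\eqref{eq:submult} that
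$$ |A_r|(T/6D)^k\le(C\eps_0T)^kv(r). $$
For small enough $\eps_0$ this gives $|A_r|\le e^{-k}v(r)\le e^{1-r/T}v(r)$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:acyl}.\label{sec:wrap2}}

\begin{proofof}{Theorem~\ref{thm:acyl}}
The function $\Theta_{\Gamma_s}1_{\Gamma_r}$ has sum $|\Gamma_s||\Gamma_r|$ and is supported on $\Gamma_{r+s}$. So the Cauchy-Schwarz inequality and~\eqref{eq:RD} give
$$ |\Gamma_{r+s}|\ge|\Gamma_r||\Gamma_s|/Q(s)^2. $$
Hence~\eqref{eq:growth} holds for every $h$ with $2h_*/3<h<h_*$.

Take $\eps_0$ from Lemma~\ref{lem:gap}. Apply Lemma~\ref{lem:slow} with $\eps=\eps_0/2$ and with some large $T\ge\max(1/\eps_0,1/h_*)$. In a polygon counted by $F_M(n,m)$, the sides that are not slow then have total length at most $n/2+Cm$.

Lift the outline to a sequence in $\Gamma$ that starts at $1$. Its increments satisfy
$$ w_1w_1'w_2w_2'\cdots w_mw_m'=1, $$
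with $w_i'\in\Gamma_{M+2D}$ and $w_i\in W_i$. Here $r_i:=\lceil|\sigma_i|\rceil$, and $W_i$ is $A_{r_i}$ if $\sigma_i$ is slow and $\Gamma_{r_i+2D}$ otherwise. Fix the $r_i$, the $w_i'$ and the set of slow sides. The number of solutions $(w_1,\dots,w_m)$ is a diagonal entry of $\Theta_{W_1}\Theta_{\{w_1'\}}\cdots\Theta_{W_m}\Theta_{\{w_m'\}}$. By~\eqref{eq:RD} and Lemma~\ref{lem:gap}, with $\eta:=1/(16T)$, it is at most
$$ \prod_iQ(r_i+2D)|W_i|^{1/2}\le C^m\exp\Big[\Big(\frac{h_*}2+\eta-\frac1{2T}\Big)\sum_ir_i+\frac1{2T}\sum_{\sigma_i\text{ not slow}}r_i\Big]\le C^me^{(h_*/2-3\eta)n}. $$
There are at most $C^m$ choices for the $w_i'$ and the set of slow sides. The number of sequences $(r_i)$ with $\sum_ir_i\le n+m$ is at most $e^{\eta(n+m)}(1-e^{-\eta})^{-m}$. Therefore
$$ F_M(n,m)\le C^me^{(h_*/2-2\eta)n}. $$
This is~\eqref{eq:few} for $h:=h_*-2\eta$, which exceeds $2h_*/3$. So Proposition~\ref{prop:crit} applies.
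\end{proofof}

\appendix

\section{The deferred proofs.}

\subsection{Proof of Lemma~\ref{lem:acyl}.\label{app:acyl}}

For each $w\in\Gamma$ fix a geodesic of $\Hcal$ from $1$ to $w$. Let $w(t)$ be its vertex at time $t$, with $w(t)=w$ after arrival. By~\eqref{eq:tree}, the vertex at time $t$ of $\langle u,uw\rangle$ is within distance $C$ of $\pi(uw(t))$, where $C$ depends only on $c$.

Suppose that $\langle u,uw\rangle$ and $\langle u',u'w'\rangle$ share a path with $\ell$ edges. Say its ends are reached at times $t_1,t_2$ on the first path and $t_1',t_2'$ on the second. Then $u^{-1}u'$ maps $w'(t_i')$ to within distance $C$ of $w(t_i)$, for $i=1,2$. The points $w'(t_1')$ and $w'(t_2')$ are at distance at least $\ell-c$. If $\ell$ is large, acylindricity leaves at most $N_0$ possibilities for $u^{-1}u'$ for each choice of the four times. This proves (i), and it proves (ii) for any $E$.

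As the action is non-elementary, there are three loxodromic elements with pairwise disjoint pairs of fixed points at infinity~\cite{Osin}. Let $F$ consist of their $j$-th powers. For distinct $f,f'\in F$, the Gromov products $(f|f')$ and $(f^{-1}|f'^{-1})$, taken in $\Hcal$ at $1$, are bounded uniformly in $j$. By hyperbolicity there is an $E_0$, independent of $j$, such that for all $u,g$ at most one $f\in F$ has $(u^{-1}|f)>E_0$ and at most one has $(f^{-1}|g)>E_0$. Choose an $f$ with neither property. By~\eqref{eq:tree}, the two overlaps in (iii) differ from these Gromov products by at most $2c$. So (iii) holds with $E:=\lceil E_0+2c\rceil$, once $j$ is large. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:reps}.\label{app:reps}}

The quotient of $\mathbf G$ by its largest solvable normal subgroup is a product of simple groups $\mathbf G_i$ of adjoint type. The kernel $\Delta_0$ of $\Delta\to\prod_i\mathbf G_i$ is solvable and normal in $\Gamma$, hence finite. So the product is non-empty. Let $\Phi$ be the set of $w\in\Gamma$ that commute with $\Delta$ modulo $\Delta_0$. This is a normal subgroup, and $\Phi\cap\Delta$ is solvable and normal in $\Gamma$. So $\Phi$ is finite.

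Choose a number field $\mathbb K$ over which everything is defined and the $\mathbf G_i$ are split. As $\Delta$ is finitely generated, its matrix entries are integral outside a finite set of places that includes the archimedean ones. Hence the image of $\Delta$ in each $\mathbf G_i$ is discrete in $\prod_{\mathfrak p}\mathbf G_i(\mathbb K_{\mathfrak p})$, where $\mathfrak p$ runs over this set. Retain only those pairs $(i,\mathfrak p)$ for which the image of $\Delta$ in $\mathbf G_i(\mathbb K_{\mathfrak p})$ is unbounded. Each $i$ is retained at least once, since the image in $\mathbf G_i$ is Zariski dense and so infinite. Thus $\Delta/\Delta_0$ embeds as a discrete subgroup in the product over the retained pairs.

Fix a retained pair. There is a sequence in $\Delta$ along which some simple root, evaluated on the middle factor of the Cartan decomposition, tends to infinity in absolute value. Let $\rho$ be an irreducible representation of $\mathbf G_i$ over $\mathbb K_{\mathfrak p}$ whose highest weight is a positive multiple of the corresponding fundamental weight. Every other weight of $\rho$ is obtained from the highest one by subtracting simple roots, this one among them. So along a subsequence the rescaled matrices converge to a matrix of rank one. Let $\Rcal$ consist of these representations, one for each retained pair. They are irreducible on $\Delta$ by Zariski density.

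Each $\mathbf G_i$ embeds in $PGL(V_\rho)$ as a closed subgroup. So there are neighbourhoods $U_\rho$ of the scalars such that only elements of $\Delta_0$ are mapped into all of them. This gives (i).

For (ii), we have seen that for each single choice of $\rho$, $c$ and sign some sequence has a limit of rank one. (Conjugate and invert the sequence found above.) By local compactness we may assume that its rescaled images converge to non-zero matrices for all other choices too. Let $(\alpha_\nu)$ and $(\alpha_\nu')$ be two sequences for which all these limits exist. For $g\in\Delta$, the sequence $(\alpha_\nu g\alpha_\nu')$ has rescaled limits of the form $A\rho^c(g^{\pm1})A'$, where $A,A'$ are the corresponding limits of the two sequences, in some order. By irreducibility, each of these products is non-zero on a non-empty Zariski open set of $g$. So one $g$ makes all of them non-zero. The new sequence has a limit of rank one wherever one of the old two had. Combining the finitely many sequences in this way proves (ii). \hfill$\blacksquare$

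\subsection{A Riemannian metric satisfying~\eqref{eq:near}.\label{app:metric}}

The manifold has dimension at least three. So we can represent the elements of $S$ by smooth simple loops that are disjoint apart from their common base point. Let $W$ be a compact regular neighbourhood of their union. Around a subarc of each loop, $W$ is a solid cylinder with that subarc as its axis. Choose a Riemannian metric in which each cylinder is a metric product of height $1-\eps$, and the rest of each loop has length at most $\eps$. A based loop inside $W$ that makes $j$ full passages through cylinders represents an element of word length at most $j$, and has length at least $(1-\eps)j$.

Let $W'$ be a compact neighbourhood of the loops inside the interior of $W$. Multiply lengths by a smooth function that is at least one everywhere, equals one on the loops, and equals a large constant $L$ outside $W'$. Let $o$ be a lift of the base point. Then $|g|\le|g|_S$.

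Conversely, split any based loop into its excursions from $W'$ that leave $W$, and the remaining portions, which lie in $W$. Let $l_1,l_2,\dots$ be the lengths of these excursions in the old metric. They are bounded below by a positive constant. Close up all portions and excursions by paths of bounded length in $W$. We find that the element $g$ represented by the loop satisfies
$$ |g|_S\le\frac{\text{total length of the portions in }W}{1-\eps}+\sum_iC(l_i+1), $$
with $C$ independent of $L$. For large $L$ we have $C(l_i+1)\le Ll_i$, which is the new length of the $i$-th excursion. Hence $(1-\eps)|g|_S\le|g|$. \hfill$\blacksquare$

\end{document}
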